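# Limits of Murphy's Law for vector bundles on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Murphy's Law fails for vector bundles on every ruled, K3, or abelian surface, even if all ranks are allowed, no stability condition is imposed, and nilpotents are ignored. A single hypersurface singularity is absent from the moduli of vector bundles on all rational surfaces. Murphy's Law fails in the same way for toric vector bundles on toric surfaces, although Payne proved that it holds on nonseparated toric surfaces. We also show that vector bundles on ruled surfaces, and toric vector bundles on toric surfaces, lift from positive characteristic.

## 1. Introduction

Vakil showed that many moduli spaces satisfy Murphy's Law: they contain every singularity type of finite type over **Z** [Va]. Payne found such a moduli space of vector bundles, using toric vector bundles of rank three [Pa], and Nødland extended this to smooth projective toric varieties [Nø]. Payne also observed that the law holds in dimension two if nonseparated toric surfaces are allowed [Pa, Remark 4.5]. This leaves the question of what happens on ordinary surfaces.

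The familiar smoothness theorems do not answer it. Stable bundles on **P**² are unobstructed, but unstable bundles can have arbitrarily large obstruction spaces. On a blowup of **P**² at many points, the usual vanishing theorem for stable bundles covers only some polarizations.

We work over **C** unless stated otherwise. Write Bun(X) for the stack of all vector bundles on a smooth projective surface X. By *ruled* we mean birationally ruled.

**Theorem 1.1.** *Let X be a ruled, K3, or abelian surface. There is a reduced plane curve singularity, defined over a number field, that does not occur on Bun(X)_red.*

Hence Murphy's Law fails, even up to nilpotents, for Bun(X) and for the moduli spaces of stable bundles on X with arbitrary polarization. For rational surfaces, varying the surface does not help.

**Theorem 1.2.** *There is a reduced two-dimensional hypersurface singularity, defined over a number field, that does not occur on Bun(X)_red for any rational surface X.*

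Let 𝓜_Ψ^fr be Payne's moduli scheme of framed toric vector bundles with equivariant Chern class c(Ψ). The *graph* of a fan has a vertex for each ray and an edge for each two-dimensional cone.

**Theorem 1.3.** *Let Δ be a fan whose cones have dimension at most two and whose graph has no K₄ minor, such as the fan of a toric surface. Let q(x,y) be a quartic form with distinct roots and irrational j-invariant, not divisible by x. Then the singularity q² = x⁹ does not occur on (𝓜_Ψ^fr)_red, for any rank and any Ψ.*

The fans in Payne's universality theorem also have two-dimensional cones, but their graphs are complete graphs.

The arithmetic pathologies predicted by Murphy's Law are absent as well. Let k be an algebraically closed field of positive characteristic, with ring of Witt vectors W.

**Theorem 1.4.** *Let 𝒳 be smooth and projective over W, with special fiber a ruled surface X. Every vector bundle on X lifts to 𝒳. For Δ as in Theorem 1.3, every toric vector bundle on X(Δ) over k lifts to W.*

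The proofs start from Harder–Narasimhan and Deodhar decompositions. Such a decomposition does not directly describe the singularities transverse to its strata. Our main observation is that a curve singularity with no smooth branch can occur only as the generic transverse singularity along an entire stratum. Its moduli then inherit the arithmetic and birational properties of that stratum.

**Remark 1.5.** These results fall short of a classification. We do not treat the remaining surfaces of Kodaira dimension zero or surfaces of positive Kodaira dimension. Nor do we settle whether Murphy's Law holds for vector bundles on complex **P**³.

## 2. Preliminaries

### 2.1. Notation

Singularity types are classes of pointed **C**-schemes under the equivalence relation generated by smooth morphisms. A singularity type *occurs* on an algebraic stack if it occurs on a smooth chart. All stacks are locally of finite type. Taking fiber products shows that if (Y,y) occurs on 𝔐, then there is a scheme U of finite type with smooth morphisms to 𝔐 and to Y, the latter having y in its image.

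### 2.2. Curve singularities with moduli

Let P_n = M_{0,n}/S_n be the coarse moduli space of n ≥ 4 unordered distinct points on **P**¹. Suppose the reduced tangent cone at a point z of a scheme consists of n hyperplanes in a pencil. These hyperplanes determine a point

$$\theta(z)\in P_n.$$

Under a smooth morphism, tangent cones pull back along a surjective linear map. Hence θ depends only on the singularity type. It is also compatible with conjugation by Aut(**C**).

Let D be a smooth variety, possibly a point. Let q_d(x,y), for d ∈ D, be an algebraic family of forms of degree n with distinct roots, none divisible by x. Set

$$Y_D=\{q_d(x,y)^2=x^{2n+1}\}\subset D\times\mathbf A^2 .$$

The tangent cone at (d,0) has equation q_d² = 0, so θ(d,0) = [q_d]. Write V_D ⊂ P_n for the closure of the set of these points.

**Lemma 2.1.** *Let κ be a field of characteristic zero, and let q ∈ κ[x,y] be a form of degree n with distinct roots, not divisible by x. Then κ[[x,y]]/(q² − x^{2n+1}) has no quotient that is a discrete valuation ring.*

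*Proof.* Such a quotient would give a smooth branch over an algebraic closure of κ. Blow up the origin by setting y = xz. Since x does not divide q, all branches appear in this chart, where the strict transform is x = q(1,z)². At each root z₀ of q(1,z), the function z − z₀ is a parameter, x has order two, and y has order at least two. Every branch therefore has multiplicity two. ∎

### 2.3. A criterion

**Definition 2.2.** A *regular system of strata* for a stack 𝔐 is a countable collection of morphisms S → 𝔐 such that:

1. each S is reduced, irreducible, and regular in codimension one;
2. each morphism is representable, of finite type, and unramified, with at most one point in each geometric fiber;
3. every **C**-point of 𝔐 lies in one of the images.

The images need not be disjoint.

**Proposition 2.3.** *Suppose 𝔐 has a regular system of strata, and (Y_D,(d,0)) occurs on 𝔐_red for some d ∈ D. Then there is a stratum S such that θ is defined on a dense open substack of S and gives a dominant morphism from that substack to V_D.*

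*Proof.* Choose U with smooth morphisms to 𝔐_red and Y_D as in Section 2.1. Let Σ be an irreducible component of the preimage of D × {0}. It has codimension one in U and dominates D. Let η be its generic point and κ its function field. Choose a coefficient field of the completed local ring at η that contains **C**(D). Smoothness then gives

$$\widehat{\mathcal O}_{U,\eta}\cong \kappa[[x,y]]/(q^2-x^{2n+1}),$$

where q is the generic member of the family.

Since **C** is uncountable, Σ is not covered by countably many constructible subsets that are not dense. So for some stratum S, the image of S_U = S ×_{𝔐_red} U contains η. By (2), there is a unique point η′ above η, and its residue field is κ. Since the morphism is unramified, the map

$$\widehat{\mathcal O}_{U,\eta}\longrightarrow\widehat{\mathcal O}_{S_U,\eta'}$$

is surjective. Its target thus has dimension at most one.

Now S_U is smooth over S, so it is regular in codimension one. If the target had dimension one, it would be a discrete valuation ring, contrary to Lemma 2.1. Therefore η′ is a generic point of S_U. It follows that an open neighborhood T of η′ maps isomorphically onto an open subset of Σ.

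The image of T in S is open, and it is dense because S is irreducible. On T, the invariant θ is the dominant morphism T → D → V_D. Its two pullbacks to the reduced space T ×_S T agree on **C**-points, since θ depends only on the singularity type. Hence they agree, and θ descends to the image of T. ∎

**Corollary 2.4.** *Under the hypotheses of Proposition 2.3:*

1. *If every stratum is dominated by a rational variety, then V_D is unirational.*
2. *Suppose 𝔐 is defined over a finitely generated subfield k₀ ⊂ **C**, and Aut(**C**/k₀) carries each stratum to itself. If D is a point and n = 4, then j(q) ∈ k₀.*

*Proof.* The first assertion is immediate. For the second, identify P₄ with the j-line. The invariant θ equals j(q) on a dense open substack of S. For σ ∈ Aut(**C**/k₀), it equals σ(j(q)) on the conjugate substack. These two open substacks meet, so σ fixes j(q). ∎

### 2.4. Historical background

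The strata we use are classical. Strømme studied unstable rank two bundles on **P**² [St], and Drézet and Le Potier used Harder–Narasimhan strata in their classification of stable bundles [DL]. Walter found the components of the stack of rank two torsion free sheaves on ruled surfaces [Wa1], and proved the irreducibility theorem used in Section 3.3 [Wa2]. The decomposition by galleries in Section 3.1 is that of Deodhar [De] and Curtis [Cu]. What we add is Proposition 2.3 and its consequences for singularities.

In the opposite direction, Jelisiejew proved Murphy's Law up to retraction for Hilbert schemes of points [Je], and Schmiermann proved it for torus fixed loci of Quot schemes in dimension at least four [Sc].

## 3. Stratifying the moduli spaces

### 3.1. Flags and rank conditions

The scheme 𝓜_Ψ^fr is cut out by rank conditions in a product of partial flag varieties indexed by the rays of Δ [Pa, Section 3.2]. For a two-dimensional cone, these conditions specify the relative position of two partial flags. Let M̃_Ψ be the preimage of 𝓜_Ψ^fr in the corresponding product of complete flag varieties. The projection M̃_Ψ → 𝓜_Ψ^fr is smooth and surjective.

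**Proposition 3.1.** *For Δ as in Theorem 1.3, M̃_Ψ is a finite union of locally closed subschemes that are smooth over **Z** with geometrically irreducible fibers.*

*Proof.* A graph without a K₄ minor has treewidth at most two. We may therefore add edges and order the vertices so that each vertex has at most two earlier neighbors, and so that two earlier neighbors of a vertex are always adjacent.

Fix a relative position of complete flags along every edge of the enlarged graph. The scheme M̃_Ψ is a union of finitely many of the resulting loci. We decompose each locus by choosing the flags in order.

A flag with no earlier neighbor varies in a flag variety. A flag with one earlier neighbor varies in a Schubert cell. Suppose F has two earlier neighbors F′ and F″. The relative position of F′ and F″ is already fixed. Choose a reduced word for the prescribed position of (F′,F). Then F is the end of a unique gallery

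$$F'=F_0,F_1,\dots,F_\ell=F$$

of that type. Refine the decomposition by also fixing the position of each F_i relative to F″.

Given F_{i−1}, the flag F_i varies in a **P**¹ with the point F_{i−1} removed. This **P**¹ has a unique point closest to F″, and all its other points have the same position relative to F″. The closest point and F_{i−1} give two sections of a **P**¹-bundle. They are either equal or disjoint, according to the fixed position of (F_{i−1},F″). Thus the permitted choices of F_i form a bundle with fiber a point, **A**¹, **G**_m, or the empty set.

Each nonempty piece is therefore built over **Z** by a sequence of smooth fibrations with geometrically irreducible fibers. ∎

### 3.2. Families of filtered sheaves

Let 𝔗(X) be the stack of torsion free sheaves on X. It contains Bun(X) as an open substack. Let 𝒢₁, …, 𝒢_s be open substacks of 𝔗(X), each with fixed rank, c₁ ∈ NS(X), and c₂ ∈ **Z**. Write ℱ(𝒢₁, …, 𝒢_s) for the stack of filtrations

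$$0=E_0\subset E_1\subset\dots\subset E_s=E,\qquad G_i:=E_i/E_{i-1}\in\mathcal G_i .$$

**Lemma 3.2.**

1. *If Hom(G_i, G_j ⊗ K_X) = 0 for all G_i ∈ 𝒢_i and G_j ∈ 𝒢_j with i < j, then ℱ → ∏𝒢_i is a composition of vector bundle stacks. In particular, it is smooth and surjective, with irreducible fibers.*
2. *If Hom(G_i, G_j) = 0 for all such pairs, then ℱ → 𝔗(X) is representable, of finite type, and unramified.*

*Proof.* In (1), Serre duality gives Ext²(G_j, E_{j−1}) = 0. In families, RHom(G_j, E_{j−1}) is therefore locally represented by a complex of vector bundles [A⁰ → A¹]. The stack of extensions is [A¹/A⁰].

In (2), the fibers are open subschemes of flag Quot schemes with fixed Hilbert polynomials. Their tangent spaces are filtered by subspaces of the groups Hom(G_i, G_j) with i < j, and hence vanish. ∎

### 3.3. Ruled surfaces

Let π: X → B be a morphism to a smooth projective curve, with general fiber F ≅ **P**¹. A torsion free sheaf G is *prioritary* if Ext²(G, G(−F)) = 0. We use the following result [Wa2].

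**Walter's Theorem.** *The stack of prioritary sheaves on X with fixed rank, c₁ ∈ NS(X), and c₂ is smooth, and is irreducible if nonempty.*

In rank one this is the usual description of the sheaves as twisted ideal sheaves of points.

Call G *balanced of slope a* if its restriction to the generic fiber is a sum of copies of 𝒪(a). This is an open condition. Since K_X·F = −2, restriction to the generic fiber shows that torsion free sheaves G and G′, balanced of slopes a ≥ a′, satisfy

$$\operatorname{Hom}(G,G'\otimes K_X)=\operatorname{Hom}(G,G'\otimes K_X(F))=0. \tag{$*$}$$

If a > a′, then also Hom(G,G′) = 0. In particular, balanced sheaves are prioritary.

Any torsion free sheaf E splits on the generic fiber. The filtration by degree there extends uniquely to a filtration of E by saturated subsheaves. Its quotients are torsion free and balanced, with strictly decreasing slopes. We call it the *relative filtration* of E.

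**Proposition 3.3.** *The stack 𝔗(X) has a regular system of strata indexed by the numerical types of relative filtrations. If X is rational, each stratum is dominated by a rational variety.*

*Proof.* Take the nonempty stacks ℱ(𝒢₁, …, 𝒢_s), where the 𝒢_i are stacks of balanced sheaves with strictly decreasing slopes. They are smooth and irreducible by Walter's Theorem, (∗), and Lemma 3.2(1). The remaining conditions in Definition 2.2 follow from Lemma 3.2(2) and from the existence and uniqueness of the relative filtration.

Now suppose X is rational. A splitting on the generic fiber refines the relative filtration to one with torsion free quotients of rank one and weakly decreasing slopes. Each quotient has the form I_Z ⊗ L. By (∗) and Lemma 3.2(1), the stack of these refined filtrations with fixed numerical type is an iterated vector bundle stack over a product of stacks Hilb^m(X) × B**G**_m. The Hilbert schemes are rational, so this stack is dominated by a rational variety.

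Each stratum is covered by the images of countably many such stacks, so one of them dominates it. ∎

### 3.4. K3 and abelian surfaces

Let X be a K3 or abelian surface. Let v = mv₀ be a Mukai vector of positive rank, with v₀ primitive. Outside a locally finite set of walls, a polarization H is *v-general*: every stable factor of a Gieseker semistable sheaf of class v has Mukai vector proportional to v.

**Lemma 3.4.** *If H is v-general, the reduced stack of H-semistable sheaves of class v is empty, or irreducible and regular in codimension one.*

*Proof.* There are three cases, all known.

If v₀² > 0, the stack is normal and irreducible. This is due to Yoshioka [Yo] and to Kaledin, Lehn, and Sorger [KLS, Sections 3 and 4].

If v₀² < 0, every such sheaf is a sum of copies of a single rigid stable sheaf [Mu]. The reduced stack is BGL_m.

If v₀² = 0, the stable factors have class v₀ and are parametrized by a K3 or abelian surface X′ [Mu; Yo]. The twisted Fourier–Mukai equivalence given by the universal sheaf identifies the stack with that of twisted sheaves of length m on X′. Étale locally, this is the stack of pairs of commuting m × m matrices. The commuting variety is irreducible [MT], and its singular locus has codimension at least two [Po]. Hence our reduced stack is regular in codimension one, and sums of m distinct points are dense in it. These sums form an irreducible family. ∎

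**Proposition 3.5.** *The stack 𝔗(X) has a regular system of strata indexed by polarizations and numerical types of Harder–Narasimhan filtrations.*

*Proof.* Take the nonempty stacks ℱ(𝒢₁, …, 𝒢_s)_red, where the 𝒢_i are stacks of H-semistable sheaves with strictly decreasing reduced Hilbert polynomials, and H is general for each of their classes. We let H vary. Since K_X is trivial, both parts of Lemma 3.2 apply. Together with Lemma 3.4 and the uniqueness of the Harder–Narasimhan filtration, they give conditions (1) and (2) of Definition 2.2.

It remains to show that every torsion free sheaf E lies in one of these strata. Choose H so that the *slope* Harder–Narasimhan filtration of E has as many factors as possible. The maximal and minimal slopes of a fixed sheaf are continuous on the ample cone, since they are respectively convex and concave. So for rational H′ near H, the slope filtration for H′ refines that for H. By maximality the two are equal.

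Suppose a subsheaf G′ of one of the factors G has the same slope as G for one such H′. The linear function

$$H''\longmapsto\left(\frac{c_1(G')}{\operatorname{rk}G'}-\frac{c_1(G)}{\operatorname{rk}G}\right)\cdot H''$$

is nonpositive near H′ and vanishes at H′, so it is zero. The reduced Hilbert polynomials of G′ and G are then compared by χ/rk, which does not depend on H′. Consequently the Gieseker Harder–Narasimhan filtration of E is the same for all H′ near H. We may choose H′ general for its finitely many factors. ∎

## 4. Failure of Murphy's Law

Every ruled surface other than **P**² admits a morphism as in Section 3.3. Pullback identifies Bun(**P**²) with the open substack of bundles on the blowup at a point that are trivial on the exceptional curve. So we may replace **P**² by this blowup throughout.

*Proof of Theorem 1.1.* Choose a finitely generated field k₀ over which X is defined, together with line bundles generating NS(X) and, if X is ruled, the ruling. The strata of Propositions 3.3 and 3.5 are specified by numerical classes, so Aut(**C**/k₀) carries each to itself.

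The algebraic closure of **Q** in k₀ is a number field. Choose a quartic form q with algebraic coefficients and distinct roots, not divisible by x, such that no conjugate of j(q) lies in k₀. By Corollary 2.4(2), neither q² = x⁹ nor any of its conjugates occurs on 𝔗(X)_red. In particular none occurs on its open substack Bun(X)_red. ∎

*Proof of Theorem 1.2.* The quintic forms

$$y(y-x)(y+x)(y-sx)(y-tx)$$

with distinct roots give a dominant quasi-finite morphism from an open subset of the (s,t)-plane to the surface P₅. Choose a curve V ⊂ P₅ of positive geometric genus, defined over a number field, whose general point lies in the image. Let D be a smooth curve in the preimage that dominates V. Then V_D = V is not unirational. By Proposition 3.3 and Corollary 2.4(1), the singularities of Y_D along D × {0} do not occur on Bun(X)_red for any rational surface X. ∎

*Proof of Theorem 1.3.* Proposition 3.1 gives a regular system of strata on M̃_Ψ, each defined over **Q**. By Corollary 2.4(2), the singularity does not occur on (M̃_Ψ)_red. This scheme is smooth and surjective over (𝓜_Ψ^fr)_red, so the two have the same singularity types. ∎

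*Proof of Theorem 1.4.* The relative filtration and the vanishing (∗) are valid over k. If X = **P**², we first blow up a section of 𝒳. A lift of the pulled back bundle is then trivial on the exceptional curves, and so descends.

Let G₁, …, G_s be the quotients of the relative filtration of a vector bundle E on X. By (∗), Ext²(G_i,G_i) = 0. Hence G_i lifts successively to every W/p^n and, by Grothendieck's existence theorem, to a W-flat coherent sheaf G̃_i on 𝒳.

Suppose E_{i−1} has a W-flat lift Ẽ_{i−1}. By (∗) again, Ext²(G_i,E_{i−1}) = 0. Cohomology and base change show that

$$\operatorname{Ext}^1_{\mathcal X}(\widetilde G_i,\widetilde E_{i-1})\longrightarrow\operatorname{Ext}^1_X(G_i,E_{i-1})$$

is surjective, so E_i lifts. By induction E has a W-flat lift. It is locally free along the special fiber, and hence everywhere, because 𝒳 is proper.

For a toric vector bundle, choose a framing and refine its Klyachko flags to complete flags. The resulting k-point of M̃_Ψ lies on a subscheme that is smooth over **Z**, by Proposition 3.1, so it lifts to a W-point. Under Payne's relative form of Klyachko's classification [Pa, Section 3.3], the image of this point in 𝓜_Ψ^fr is the required lift. ∎

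**Remark 4.1.** Proposition 3.3 also shows that, on a rational surface with an arbitrary polarization, every irreducible component of every moduli space of stable sheaves of positive rank is unirational. Indeed, each component is dominated by an open subset of one of the strata.
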